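\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[1]{\left<#1\right>}

\title{Consistency of principal binets on root lattices,\\ and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

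\maketitle

\noindent
\textbf{Abstract.}
Affolter and Techter proved that principal binets on $\Z^N$ are a consistent reduction of conjugate binets.
We show that the same initial conditions propagate to the whole $(2N-1)$-dimensional root lattice $Q(A_{2N-1})$, which carries all iterated Laplace transforms, and that the faces of $\Z^N$ may be replaced by cells of any dimension $m\geq2$.
The number of initial conditions is minimal.
We also prove a converse: among regular constraints on the directions of dual edges, orthogonality is the only consistent one, up to a linear transformation of one of the two nets.
As applications, we answer both questions posed by Affolter and Techter.

\tableofcontents

\section{Introduction}

A curvature line parametrization is both conjugate and orthogonal.
In discrete differential geometry, conjugacy becomes planarity of quadrilaterals \cite{ddgbook}.
Orthogonality can be expressed by using two nets with dual combinatorics and asking that dual edges be perpendicular.
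This idea appears in the theory of discrete confocal quadrics \cite{bsst}, in Dellinger's checkerboard patterns \cite{dellinger}, and in the \emph{principal binets} of Affolter and Techter \cite{atbinets}, which include circular and conical nets as special cases.

A constraint on conjugate nets is regarded as integrable if it propagates from the initial data to the entire lattice. It is then called a \emph{consistent reduction}.
Circularity \cite{cds} and, more generally, containment in a quadric \cite{doliwaquadrics} are the classical examples.
The main theorem of \cite{at} adds principal binets to this list: a conjugate binet on the vertices and faces of $\Z^N$ that is orthogonal on the coordinate planes is orthogonal everywhere.
In this paper we strengthen that theorem, and we show that neither its constraint nor the amount of its initial data can be relaxed, in senses made precise below.

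\subsection*{Results and context}

Throughout, $n\geq3$ and $2\leq m\leq\min(n,N)$.
A \emph{cell} of $\Z^N$ is a box $[p,q]$ with $q-p\in\{0,1\}^N$.
We write $V_N$, $E_N$ and $K_N^m$ for the sets of vertices, edges and $m$-cells, and $E_N^0$ for the set of edges lying in the two-dimensional coordinate planes.
A \emph{face} is a $2$-cell.
The symbol $\vee$ denotes the affine span, and two affine subspaces are \emph{orthogonal} if their direction spaces are.

\begin{definition}\label{def:binet}
A \emph{binet of rank $m$} is a pair of maps $g:V_N\to\R^n$ and $h:K_N^m\to\R^n$.
For a cell $c$ we put
\[
G(c)\coloneqq\bigvee_{v\in V_N,\ v\in c}g(v),\qquad H(c)\coloneqq\bigvee_{z\in K_N^m,\ z\supset c}h(z).
\]
The binet is \emph{conjugate} if
\begin{enumerate}
\item $\dim G(c)=\dim c$ whenever $\dim c\leq\max(m,3)$, and no three vertices of a face have collinear images,
\item $\dim H(c)=m-\dim c$ whenever $\dim c\leq m$, and $H(f)\neq H(f')$ for adjacent faces $f,f'$ of a 3-cube.
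\end{enumerate}
It is \emph{orthogonal at} $e\in E_N$ if $G(e)\perp H(e)$.
A conjugate binet that is orthogonal at every edge is \emph{principal}.
\end{definition}

The definition includes the non-degeneracy conditions that we need.
Up to such conditions, $m=2$ gives the principal binets of \cite{at}, the case $m=n=3$ gives the discrete orthogonal coordinate systems of \cite[Section~6]{at}, and $m=n=N$ gives those of \cite{bsst}.

\begin{theorem}\label{th:cubical}
A conjugate binet of rank $m$ that is orthogonal on $E_N^0$ is principal.
\end{theorem}

For $m=2$ this is \cite[Theorem~1.7]{at}. The step to arbitrary rank is short and is carried out in Section~\ref{sec:cubical}.

Our main extension concerns the lattice.
Doliwa showed that a conjugate net on $\Z^N$ and its iterated Laplace transforms together form a single \emph{Desargues map} on $Q(A_{2N-1})$, and that Desargues maps are multi-dimensionally consistent \cite{doliwadesargues,doliwaweyl,doliwaquantum}. For $N=2$ he attributes the root lattice description to Schief.
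We introduce an orthogonality constraint for pairs of Desargues maps.

Let $M\geq4$ and let $\eps_1,\dots,\eps_M$ be the standard basis of $\Z^M$. We order $\Z^M$ componentwise.
Put $|x|\coloneqq\sum_ax_a$ and $L_k\coloneqq\{x\in\Z^M:|x|=k\}$.
Each level $L_k$ is a translate of $Q(A_{M-1})$.
An \emph{octahedron} of $L_1$ consists of the six points $o+\eps_a+\eps_b$, where $o\in L_{-1}$ and $a\neq b$ range over a set of four indices.

\begin{definition}\label{def:desargues}
A \emph{Desargues binet of rank $m$} is a map $b:L_0\cup L_m\to\R^n$, with restrictions $g$ to $L_0$ and $h$ to $L_m$, such that
\begin{enumerate}
\item for each $x\in L_1$ the $M$ points $g(x-\eps_a)$ are distinct and collinear,
\item for each $x\in L_{m-1}$ the $M$ points $h(x+\eps_a)$ are distinct and collinear.
\end{enumerate}
We put
\[
G(x)\coloneqq\bigvee_{y\in L_0,\ y\leq x}g(y),\qquad H(x)\coloneqq\bigvee_{z\in L_m,\ z\geq x}h(z).
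\]
We call $b$ \emph{regular} if $\dim G=k$ on $L_k$ and $\dim H=k$ on $L_{m-k}$ for $0\leq k\leq\max(m,3)$.
It is \emph{orthogonal at} $x\in L_1$ if $G(x)\perp H(x)$, and \emph{principal} if it is orthogonal on all of $L_1$.
\end{definition}

A map $g$ with property (i) is a Desargues map.
For $M=2N$ we name the indices $1,\dots,N,\bar1,\dots,\bar N$ and identify
\begin{equation}\label{eq:embedding}
[p,q]\ \longleftrightarrow\ (q,-p)\in\Z^{2N}.
\end{equation}
The dimension of a cell becomes its level, and inclusion of cells becomes the order of $\Z^{2N}$.
In particular $E_N^0\subset E_N\subset L_1$, and these three sets have dimensions $2$, $N$ and $2N-1$.
The following is our main result.

\begin{theorem}\label{th:main}
Principal Desargues binets of any rank are a consistent reduction of Desargues binets. More precisely:
\begin{enumerate}
\item A Desargues binet that is orthogonal at five vertices of an octahedron is orthogonal at the sixth.
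\item For $M=2N$, a Desargues binet that is orthogonal on $E_N^0$ is orthogonal on all of $L_1$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:root}.
Its local ingredient is a classical fact about orthologic tetrahedra, a notion due to Steiner (see \cite{schroecker} for background).
A projective form of this fact was used by Bobenko and Fairley \cite[Lemma~3.1, Theorem~1.1]{bf} to show that opposite Laplace transforms of a two-dimensional net inscribed in a quadric are polar to each other.
Besides \cite{at}, their result is the closest predecessor of Theorem~\ref{th:main}.

Laplace sequences can terminate, so not every binet extends to the root lattice.
In Section~\ref{sec:solution} we parametrize principal binets by free data and deduce that generic ones do extend.
The words \emph{transversal} and \emph{generic} are defined there.

\begin{theorem}\label{th:solution}
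Every transversal principal binet of rank $m$ in $\R^n$ arises, by solving one linear system per $m$-cell, from a conjugate net in $\R^{n+1}$ and $n-m$ nets parallel to it.
Conversely, a generic choice of these nets yields a transversal principal binet, and this binet is the restriction of a unique regular principal Desargues binet.
\end{theorem}

Next we ask which other constraints could replace orthogonality.

\begin{definition}\label{def:constraint}
A \emph{regular constraint} is a non-empty compact smooth embedded hypersurface $R\subset\RP^{n-1}\times\RP^{n-1}$, without boundary, on which both projections are submersions.
A conjugate binet of rank $2$ \emph{satisfies $R$ at} an edge $e$ if the pair of directions of $G(e)$ and $H(e)$ belongs to $R$.
We call $R$ \emph{consistent} if every conjugate binet on a single 3-cube that satisfies $R$ at the nine edges avoiding some vertex satisfies it at all twelve edges.
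\end{definition}

\begin{theorem}\label{th:converse}
A regular constraint $R$ is consistent if and only if there is $T\in\mathrm{GL}_n(\R)$ with
\[
R=\{([u],[w]):\sca{u,Tw}=0\}.
\]
\end{theorem}

Thus the binets $(g,h)$ of such a consistent reduction are those for which $(g,Th)$ is principal.
For example, a prescribed angle $\theta\in(0,\pi/2]$ between dual edges is consistent only for $\theta=\pi/2$.

Finally, the initial conditions are as few as possible.
Let $A=\prod_i[0,a_i]$ be a block in $\Z^N$.
A set $S\subset L_1$ \emph{forces} $A$ if, for every $n$, every regular Desargues binet of rank $2$ in $\R^n$ that is orthogonal on $S$ is orthogonal at all edges of $A$.

\begin{theorem}\label{th:count}
The smallest size of a set that forces $A$ is $\sum_ia_i+2\sum_{i<j}a_ia_j$. It is attained by the edges of $A$ that belong to $E_N^0$.
\end{theorem}

Theorems~\ref{th:converse} and~\ref{th:count} are proved in Section~\ref{sec:sharp}.
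In Section~\ref{sec:questions} we answer the two questions at the end of \cite[Section~4]{at}.

\section{Principal binets of arbitrary rank}\label{sec:cubical}

We label the faces of a 3-cube by $1,2,3,\bar1,\bar2,\bar3$, with $\bar a$ opposite to $a$, and write $ab$ for the common edge of adjacent faces $a,b$.
The nine edges of the faces $1,2,3$ are called \emph{initial}. They are the edges that avoid the common vertex of $\bar1,\bar2,\bar3$.

\begin{lemma}\label{lem:sweep}
Let $E_N^0\subset S\subset E_N$. Suppose that $S$ contains all edges of a 3-cube whenever it contains the nine edges avoiding one of its vertices. Then $S=E_N$.
The same holds within any block $\prod_i[0,a_i]$.
\end{lemma}

\begin{proof}
For an edge $e$, let $v$ be the endpoint with the larger $\ell^1$-norm. We use induction on this norm.
If $e\notin E_N^0$, then $v$ has three non-zero coordinates, one of which belongs to the direction of $e$.
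Take the 3-cube that extends from $v$ towards the origin in these three directions.
It contains $e$, and its nine edges avoiding $v$ lie in $S$ by induction.
\end{proof}

The next lemma is essentially the theorem of Affolter and Techter for one cube.
The concurrent lines in its proof are the circle axes of \cite[Section~5.1]{at}.

\begin{lemma}\label{lem:cube}
Let $g$ satisfy Definition~\ref{def:binet}\,(i) on a 3-cube $c$, and attach an arbitrary point $y_a\in\R^n$ to each face $a$.
If $y_a-y_b\perp G(ab)$ for the initial edges, then this holds for all edges.
\end{lemma}

\begin{proof}
After an orthogonal projection we may assume that all $y_a$ lie in the 3-space $G(c)$.
Let $\ell_a\subset G(c)$ be the line through $y_a$ perpendicular to the plane $G(a)$.
The three edge vectors at any vertex are linearly independent, since otherwise seven vertices, and hence all eight, would be coplanar.
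So the three lines belonging to the faces at a vertex have independent directions.
For adjacent faces, $\ell_a$ meets $\ell_b$ if and only if $y_a-y_b\perp G(ab)$.

Three pairwise intersecting lines with independent directions are concurrent.
Hence $\ell_1,\ell_2,\ell_3$ pass through a point $O$.
The lines $\ell_{\bar1},\ell_2,\ell_3$ are concurrent as well, so $O\in\ell_{\bar1}$.
In the same way $O\in\ell_{\bar2}$ and $O\in\ell_{\bar3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cubical}]
Suppose that the binet is orthogonal at the initial edges of a 3-cube.
Then Lemma~\ref{lem:cube} applies to every choice of points $y_a\in H(a)$.
For adjacent faces, $H(a)$ and $H(b)$ are distinct hyperplanes of $H(ab)$.
Thus the differences $y_a-y_b$ span the direction space of $H(ab)$, and the binet is orthogonal at all twelve edges.
Now apply Lemma~\ref{lem:sweep}.
\end{proof}

\section{Principal Desargues binets}\label{sec:root}

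\subsection{Preliminaries}

For $t\in L_m$, the map $x\mapsto t-x$ exchanges the two conditions of Definition~\ref{def:desargues}.
Hence every statement about $g$ and $G$ has a counterpart for $h$ and $H$.

\begin{lemma}\label{lem:span}
For a Desargues map $g$, indices $a\neq b$ and $|x|\geq1$, we have
\[
G(x)=G(x-\eps_a)\vee G(x-\eps_b),\qquad \dim G(x)\leq|x|.
\]
\end{lemma}

\begin{proof}
Let $y\in L_0$ with $y\leq x$.
If $y_a<x_a$ or $y_b<x_b$, then $g(y)$ lies in the span on the right.
Otherwise choose $c$ with $y_c<x_c$. Then $g(y)$ lies on the line through $g(y+\eps_c-\eps_a)\in G(x-\eps_a)$ and $g(y+\eps_c-\eps_b)\in G(x-\eps_b)$.
Iterating the formula with fixed $a,b$ shows that $G(x)$ is spanned by $|x|+1$ points.
\end{proof}

Let $M=2N$. The \emph{type} of $x$ is the vector $\tau(x)\in\Z^N$ with entries $x_i+x_{\bar i}$.
The points of a fixed type form a copy of $\Z^N$.
The vertices of $\Z^N$ are the points of type $0$, and the edges are the points whose type is a unit vector $e_i$.

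\begin{lemma}\label{lem:restriction}
The restriction of a regular Desargues binet $b$ to $V_N\cup K_N^m$ is a conjugate binet, with the same spaces $G(c)$ and $H(c)$ on all cells. It determines $b$.
\end{lemma}

\begin{proof}
If $i$ is a direction of the cell $c$, then $c-\eps_i$ and $c-\eps_{\bar i}$ are cells. If it is not, then $c+\eps_i$ and $c+\eps_{\bar i}$ are cells.
So Lemma~\ref{lem:span} and induction show that the two definitions of $G(c)$ agree, and likewise for $H(c)$.
By the same lemma, two consecutive edges of a face $f$ span $G(f)$, and $H(e)=H(f)\vee H(f')$ for any two faces $f,f'$ containing $e$.
Together with regularity this gives all conditions of Definition~\ref{def:binet}.

For $x\in L_0$ and $i\neq j$ we have
\begin{equation}\label{eq:laplace}
g(x)=G(x+\eps_j)\cap G(x+\eps_{\bar j}),\qquad G(x+\eps_a)=g(x+\eps_a-\eps_i)\vee g(x+\eps_a-\eps_{\bar i}).
\end{equation}
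The two lines are distinct, because they span the plane $G(x+\eps_j+\eps_{\bar j})$.
Thus the values of $g$ of type $\tau+e_j-e_i$ determine those of type $\tau$, and one type determines all of $g$. The same holds for $h$.
\end{proof}

Formula~\eqref{eq:laplace} intersects opposite edges of a quadrilateral. This is the discrete Laplace transformation \cite{dsm}.

\subsection{Multi-dimensional consistency}

Any eight points $g_1,\dots,g_4,h_1,\dots,h_4\in\R^n$ satisfy
\begin{equation}\label{eq:steiner}
\begin{aligned}
0={}&\sca{g_1-g_2,h_3-h_4}+\sca{g_3-g_4,h_1-h_2}\\
&-\sca{g_1-g_3,h_2-h_4}-\sca{g_2-g_4,h_1-h_3}\\
&+\sca{g_1-g_4,h_2-h_3}+\sca{g_2-g_3,h_1-h_4},
\end{aligned}
\end{equation}
since the coefficient of each $g_a$ vanishes. This is the identity behind orthologic tetrahedra.

Call a set $S\subset L_1$ \emph{closed} if it contains every octahedron of which it contains five vertices.

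\begin{proposition}\label{prop:closure}
For $M=2N$, the only closed set containing $E_N^0$ is $L_1$.
\end{proposition}

\begin{proof}
Let $S\supset E_N^0$ be closed.

We first show that $E_N\subset S$.
Let $c\in L_3$ be a 3-cube whose initial edges lie in $S$.
After renaming the indices, its faces are $c-\eps_a$ with $a\in\{1,2,3,\bar1,\bar2,\bar3\}$.
Write $ab$ for $c-\eps_a-\eps_b$, also when $a$ and $b$ are opposite. For adjacent faces this is their common edge.
The six pairs from any four labels form an octahedron.
The labels $\{1,2,3,\bar1\}$ give $1\bar1\in S$, and then the labels $\{1,\bar1,\bar2,3\}$ give $\bar1\bar2\in S$.
By symmetry $\bar1\bar3,\bar2\bar3\in S$, and Lemma~\ref{lem:sweep} applies.

Now let $x\in L_1$ have type $\tau$. We use induction on $\|\tau\|^2=\sum_i\tau_i^2$.
If $x$ is not an edge, then $\tau_j\leq-1$ for some $j$, since $\sum_i\tau_i=1$.
There are two cases.
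\begin{itemize}
\item Some $\tau_i\geq2$.
Take the octahedron with $o=x-\eps_i-\eps_{\bar i}$ and indices $i,\bar i,j,\bar j$.
Its vertices other than $x$ have type $\tau-e_i+e_j$ or $\tau-2e_i+2e_j$.
The squared norm changes by $2-2(\tau_i-\tau_j)$ or by $8-4(\tau_i-\tau_j)$. Both are negative, as $\tau_i-\tau_j\geq3$.
\item All entries are at most $1$. Then $\tau_i=\tau_k=1$ for some $i\neq k$.
Take the octahedron with $o=x-\eps_i-\eps_k$ and indices $i,k,j,\bar j$.
Its vertices other than $x$ have type $\tau-e_i+e_j$, $\tau-e_k+e_j$ or $\tau-e_i-e_k+2e_j$.
The squared norm changes by $2\tau_j$ or by $2+4\tau_j$, and both are negative.
\end{itemize}
In either case the other five vertices lie in $S$, so $x\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $x\in L_1$.
Any two points of $\{z\in L_m:z\geq x\}$ are joined inside this set by steps of the form $\eps_a-\eps_b$.
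Hence the direction space of $H(x)$ is spanned by the directions of the lines $H(x+t)$, where $t\geq0$ and $|t|=m-2$. Thus
\begin{equation}\label{eq:lines}
G(x)\perp H(x)\iff G(x)\perp H(x+t)\ \text{ for all }t\geq0\text{ with }|t|=m-2.
\end{equation}
Consider an octahedron $x_{ab}=o+\eps_a+\eps_b$, say with indices $1,2,3,4$, and fix such a $t$. Put
\[
g_a\coloneqq g(o+\eps_a),\qquad h_a\coloneqq h(o+t+\eps_1+\eps_2+\eps_3+\eps_4-\eps_a).
\]
For $\{a,b,c,d\}=\{1,2,3,4\}$ we have $G(x_{ab})=g_a\vee g_b$ and $H(x_{ab}+t)=h_c\vee h_d$.
By \eqref{eq:steiner}, five of the relations $G(x_{ab})\perp H(x_{ab}+t)$ imply the sixth.
Since $t$ was arbitrary, \eqref{eq:lines} gives (i).
So the set of points at which the binet is orthogonal is closed, and Proposition~\ref{prop:closure} gives (ii).
\end{proof}

\section{Principal binets from parallel nets}\label{sec:solution}

The construction in this section is a discrete version of a parallel frame of a flat normal bundle; see Ferapontov \cite{ferapontov} for an explicit construction in the smooth theory.
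For $n=3$ and $m=N=2$, the net $\hat g$ below corresponds to the M\"obius lift of \cite{atbinets}, and $\nabla\nu_1$ to the normal binet.

\subsection{Parallel systems}

Let $\mathcal A\cong\R^{n+1}$ be the space of affine functions on $\R^n$, and let $\nabla:\mathcal A\to\R^n$ be the gradient.

\begin{definition}
A \emph{parallel system} consists of a net $\hat g:V_N\to\mathcal A$ with planar faces and maps $\nu_1,\dots,\nu_{n-m}:V_N\to\mathcal A$ whose edge vectors are multiples of the corresponding edge vectors of $\hat g$.
For a cell $c$, let $\hat G(c)$ be the linear span of the differences of values of $\hat g$ on $c$, and put
\begin{equation}\label{eq:U}
U(c)\coloneqq\hat G(c)+\operatorname{span}\{\nu_1(v),\dots,\nu_{n-m}(v)\}.
\end{equation}
This does not depend on the choice of the vertex $v\in c$.
The system \emph{generates} a binet $(g,h)$ if $g=\nabla\hat g$ and, for every $m$-cell $z$, the point $h(z)$ is the only common zero of the functions in $U(z)$.
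\end{definition}

We call a principal binet \emph{transversal} if $G(c')\not\perp H(c)$ whenever $c$ is a facet of a cell $c'$ of dimension at most $m$.
For $m=2$ this says that no edge of $g$ is normal to the plane of $h$ at one of its endpoints, and that no line $H(e)$ is normal to the plane of $g$ at a face containing $e$.

\begin{proposition}\label{prop:generated}
Every transversal principal binet is generated by a parallel system.
\end{proposition}

\begin{proof}
To an oriented edge $e=(v,v')$ assign the affine function $y\mapsto\sca{g(v')-g(v),y-y_e}$, where $y_e\in H(e)$.
By orthogonality it is independent of $y_e$ and vanishes on $H(e)$.
Around a face $f$ we may use one point of $H(f)$ for all four edges, so the four functions sum to zero.
Hence these functions are the edge vectors of a map $\hat g$ with $\nabla\hat g=g$.

For $\dim c\leq m$, let $W(c)\subset\mathcal A$ consist of the functions vanishing on $H(c)$.
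It has dimension $n-m+\dim c$, it contains $\hat G(c)$, and $\nabla$ is injective on it.
Thus $\dim\hat G(c)=\dim c$, and in particular $\hat g$ has planar faces.

If $c$ is a facet of $c'$, inclusion induces a map
\begin{equation}\label{eq:quotient}
W(c)/\hat G(c)\longrightarrow W(c')/\hat G(c')
\end{equation}
between spaces of dimension $n-m$.
Since $\hat G(c)$ is a hyperplane of $\hat G(c')$, a non-trivial kernel would give $\hat G(c')\subset W(c)$, and hence $G(c')\perp H(c)$.
So \eqref{eq:quotient} is an isomorphism.

Each edge $e=(v,v')$ therefore identifies $W(v)$ with $W(v')$ through $W(e)/\hat G(e)$.
Around a face $f$ these identifications commute with the isomorphisms onto $W(f)/\hat G(f)$, so their composition is the identity.
Transporting a basis of $W(0)$ now gives well-defined maps $\nu_s$ with $\nu_s(v')-\nu_s(v)\in\hat G(e)$.
By \eqref{eq:quotient} we have $U(z)=W(z)$ for every $m$-cell $z$.
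\end{proof}

\subsection{Extension to the root lattice}

The \emph{Cauchy data} of a parallel system are the following real numbers:
\begin{enumerate}[label=(\alph*)]
\item the coordinates of $\hat g$ along the coordinate axes,
\item for each face in a coordinate plane, two coefficients that express the value of $\hat g$ at the vertex farthest from the origin as an affine combination of the other three,
\item the coordinates of $\nu_s(0)$, and the ratios of the edge vectors of $\nu_s$ and $\hat g$ along the coordinate axes.
\end{enumerate}
We call the data \emph{generic} if they are algebraically independent over $\mathbb Q$.
We use two known results.
First, generic data (a), (b) determine a unique conjugate net \cite{ds}, and the data (c) then determine unique parallel nets, its Combescure transforms \cite{dsm,ddgbook}.
Second, a generic conjugate net on $V_N$, together with its iterated Laplace transforms~\eqref{eq:laplace}, forms a Desargues map from $L_0\subset\Z^{2N}$ to projective space \cite[Theorem~2.11, Corollary~2.12]{doliwaquantum}.

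These results do not apply directly to $h$, which is constrained by orthogonality.
We control its non-degeneracy with one example, built from the standard exponential solutions of the Hirota linear problem.
Fix distinct real numbers $\alpha_a$, one for each index $a$, and put
\begin{equation}\label{eq:Phi}
\Phi_x(\lambda)\coloneqq\prod_a(\lambda-\alpha_a)^{x_a}.
\end{equation}
For Desargues maps $\hat g,\nu_s:L_0\to\mathcal A$ whose corresponding lines are parallel, we define $\hat G(x)$ and $U(x)$ for all $|x|\geq0$ as in \eqref{eq:U}, using the points $v\leq x$ of $L_0$.

\begin{lemma}\label{lem:model}
There are Desargues maps $\hat g,\nu_1,\dots,\nu_{n-m}:L_0\to\mathcal A$ with parallel corresponding lines such that $\nabla:U(z)\to\R^n$ is bijective for all $z\in L_m$, and such that $g=\nabla\hat g$ and the common zeros $h(z)$ of the spaces $U(z)$ form a regular Desargues binet.
\end{lemma}

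\begin{proof}
Choose real numbers $\lambda_0,\dots,\lambda_n,\kappa_1,\dots,\kappa_{n-m}$, distinct from each other and from the $\alpha_a$.
Let a rational function $r(\lambda)$ stand for the affine function $y\mapsto r(\lambda_0)+\sum_{j=1}^nr(\lambda_j)y_j$.
For $v\in L_0$ put
\[
\hat g(v)\coloneqq\frac1{\Phi_v},\qquad \nu_s(v)\coloneqq\frac{\Phi_v(\kappa_s)}{(\lambda-\kappa_s)\,\Phi_v}.
\]
For $x\in L_1$ we get
\[
\hat g(x-\eps_a)=\frac{\lambda-\alpha_a}{\Phi_x},\qquad
\nu_s(x-\eps_a)=\frac{\Phi_x(\kappa_s)}{\Phi_x}\left(\frac1{\lambda-\kappa_s}+\frac1{\kappa_s-\alpha_a}\right).
\]
So these are Desargues maps whose lines at $x$ all have direction $1/\Phi_x$.

Let $\mathcal P_k$ be the space of polynomials of degree less than $k$.
The monic polynomials $\Phi_t$ with $t\geq0$ and $|t|=k$ span $\mathcal P_{k+1}$, so their differences span $\mathcal P_k$.
Hence $\hat G(x)=\mathcal P_{|x|}/\Phi_x$, and $\dim G(x)=|x|$ for $0\leq|x|\leq n$.

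Put $K\coloneqq\prod_s(\lambda-\kappa_s)$ and let $z\in L_m$.
Over the denominator $K\Phi_z$, the numerators of $\hat G(z)$ are the multiples of $K$ in $\mathcal P_n$.
For $v\leq z$, the numerator of $\nu_s(v)$ lies in $\mathcal P_n$ and is non-zero at exactly one root of $K$, namely $\kappa_s$.
Therefore $U(z)=\mathcal P_n/(K\Phi_z)$, and $\nabla$ is bijective on it.

By Lagrange interpolation, $\sum_{j=0}^nP(\lambda_j)/\prod_{l\neq j}(\lambda_j-\lambda_l)=0$ for all $P\in\mathcal P_n$.
So $h(z)$ has the homogeneous coordinates
\[
\bigl(w_j\Phi_z(\lambda_j)\bigr)_{j=0,\dots,n},\qquad w_j\coloneqq\frac{K(\lambda_j)}{\prod_{l\neq j}(\lambda_j-\lambda_l)}\neq0.
\]
For $x\in L_{m-k}$ the functions $\Phi_z$ with $z\geq x$ span $\Phi_x\mathcal P_{k+1}$.
Thus $\dim H(x)=k$ for $0\leq k\leq n$, and for $k=1$ the points $h(x+\eps_a)$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:solution}]
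The first statement is Proposition~\ref{prop:generated}.

Take a parallel system with generic Cauchy data.
Each $\nu_s$ is itself a generic conjugate net.
Indeed, its data (a), (b) are rational functions of the Cauchy data, and they specialize to those of $\hat g$ when $\nu_s(0)=\hat g(0)$ and all ratios equal $1$.
Hence $\hat g$ and the $\nu_s$ extend to Desargues maps on $L_0$.

Every value of these maps is computed from finitely many data by solving finitely many linear systems. Each system completes a cube, a parallel face, or a Laplace point~\eqref{eq:laplace}.
In the example of Lemma~\ref{lem:model}, each of these systems has a unique solution in $\mathcal A$.
By Cramer's rule and induction the same is true for generic data, and every value is a rational function of the data over $\mathbb Q$ that is defined at the example and takes the example's value there.
Consequently:
\begin{quote}
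$(*)$ A determinant formed from these values is non-zero for generic data if it is non-zero in the example.
\end{quote}
In particular, $g=\nabla\hat g$ is a Desargues map with $\dim G(x)=|x|$ for $0\leq|x|\leq\max(m,3)$.

Fix $s$, and let $S\subset L_1$ be the set of points at which the lines of $\hat g$ and $\nu_s$ are parallel. It contains $E_N$.
On an octahedron, the lines of either map are the edges of a tetrahedron, and the triangles of $\hat g$ are non-degenerate by Lemma~\ref{lem:span}.
If five pairs of edges are parallel, then two triangles with a common edge are scaled by the same factor, so the sixth pair is parallel too.
Thus $S$ is closed, and $S=L_1$ by Proposition~\ref{prop:closure}.

Hence $U(x)$ is defined for all $|x|\geq0$, and $U(x)\subset U(x')$ for $x\leq x'$.
For $z\in L_m$ we have $\dim U(z)\leq n$, so $(*)$ shows that $\nabla:U(z)\to\R^n$ is bijective.
Let $h(z)$ be the unique common zero of $U(z)$. By Cramer's rule, $(*)$ also applies to $h$.
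For $0\leq|x|\leq m$, the $\nu_s(v)$ are independent modulo $\hat G(x)$, so the common zero set of $U(x)$ has dimension $m-|x|$.
This zero set contains $H(x)$ and is orthogonal to $G(x)$.
Taking $|x|=m-1$ gives the collinearity condition for $h$, and taking $|x|=1$ gives orthogonality.
Distinctness and the lower bounds on $\dim H$ follow from $(*)$, and the upper bounds from Lemma~\ref{lem:span}.
So $(g,h)$ is a regular principal Desargues binet.

By Lemma~\ref{lem:restriction}, its restriction is a principal binet that determines it.
To see transversality, let $c$ be a facet of $c'$ with $\dim c'\leq m$.
By dimension, $U(c)$ consists of all functions vanishing on $H(c)$.
If $G(c')\perp H(c)$, the functions in $\hat G(c')$ are constant on $H(c)$ and vanish on $H(c')\subset H(c)$. They then lie in $U(c)$.
This contradicts $U(c)\cap\hat G(c')=\hat G(c)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

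\subsection{Classification of consistent constraints}

We test a constraint on cubes whose edges are nearly parallel.
For a regular constraint $R$, the fibres $R_u\coloneqq\{w:(u,w)\in R\}$ and $R^w\coloneqq\{u:(u,w)\in R\}$ are compact smooth hypersurfaces of $\RP^{n-1}$.
They are non-empty, since a submersion from a non-empty compact manifold to a connected manifold is surjective.

\begin{proposition}\label{prop:fibres}
All fibres of a consistent regular constraint are hyperplanes.
\end{proposition}

\begin{proof}
Fix $(u_0,w_0)\in R$.
Conjugacy is preserved by independent linear transformations of the two nets.
Since both projections are submersions, we may therefore use coordinates $u=[1:y:X]$ and $w=[1:\eta:Y]$ centred at $u_0$ and $w_0$, with $X,Y\in\R^{n-2}$, in which $R$ is locally given by
\[
\eta=y+\Psi(y,X,Y).
\]
Here $\Psi$ and its first derivatives vanish at $0$. Let $\Psi_2$ be its quadratic part.
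We claim that
\begin{equation}\label{eq:flat}
\Psi_2(0,X,0)=\Psi_2(0,0,Y)=0\qquad\text{for all }X,Y.
\end{equation}

\emph{The test cubes.}
Attach to each face $a$ a point $P_a=(k_a,l_a)\in\R^2$ and a number $r_a$.
Choose them generically subject to
\[
P_3=0,\qquad P_{\bar1}=-P_1,\qquad P_{\bar2}=-P_2.
\]
Then the $k_a$ are distinct, and the three points $P_a$ at any vertex of the cube are not collinear.
Fix $X,Y\neq0$ and a small $\delta\neq0$.
In the 3-space $\{(s,y,xX):s,y,x\in\R\}$ take generic translates of the six planes $x=k_ay-\delta l_as$.
Their triple intersections form a cube $g$ that satisfies Definition~\ref{def:binet}\,(i).
Its edge $ab$ has direction $[1:\delta\sigma_{ab}:\delta\xi_{ab}X]$, where
\[
\sigma_{ab}\coloneqq\frac{l_a-l_b}{k_a-k_b},\qquad \xi_{ab}\coloneqq\frac{k_bl_a-k_al_b}{k_a-k_b}.
\]
To the face $a$ assign $h_a\coloneqq(\tilde k_a,\delta\tilde l_a,\delta r_aY)$, where $\tilde P_a=(\tilde k_a,\tilde l_a)$ is close to $P_a$.
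This is a conjugate binet on the cube. It satisfies $R$ at $ab$ if and only if
\begin{equation}\label{eq:test}
\frac{\tilde l_a-\tilde l_b}{\tilde k_a-\tilde k_b}
=\sigma_{ab}+\frac1\delta\,\Psi\left(\delta\sigma_{ab},\ \delta\xi_{ab}X,\ \delta\,\frac{r_a-r_b}{\tilde k_a-\tilde k_b}\,Y\right).
\end{equation}

The right-hand side extends smoothly to $\delta=0$, where it equals $\sigma_{ab}$. So $\tilde P=P$ is a solution for $\delta=0$.
The differential of the left-hand side at $P$ is
\[
\dot P\longmapsto\frac{\det(P_a-P_b,\dot P_a-\dot P_b)}{(k_a-k_b)^2}.
\]
These linear forms are independent for the nine initial edges.
Indeed, in the order $1,2,3,\bar1,\bar2,\bar3$, each $P_a$ is joined by initial edges to at most two earlier points, and two such segments are never parallel.
The implicit function theorem gives a smooth curve $\tilde P(\delta)$ through $P$ that solves \eqref{eq:test} on the initial edges.
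By consistency it solves \eqref{eq:test} on all twelve edges.
Differentiating at $\delta=0$ yields
\begin{equation}\label{eq:linearized}
\det(P_a-P_b,\dot P_a-\dot P_b)=\Psi_2\bigl(l_a-l_b,\ (k_bl_a-k_al_b)X,\ (r_a-r_b)Y\bigr).
\end{equation}

\emph{Elimination of $\dot P$.}
Put $s_{ab}=1$ on the edges $12$, $2\bar1$, $\bar1\bar2$, $\bar21$, put $s_{ab}=-2$ on the four edges of the face $3$, and put $s_{ab}=0$ otherwise.
Then $\sum_bs_{ab}(P_a-P_b)=0$ for every $a$, that is, $s$ is an equilibrium stress.
Hence the left-hand sides of \eqref{eq:linearized}, weighted by $s_{ab}$, sum to zero.
The weighted sum of the right-hand sides is a polynomial in $X,Y$, which thus vanishes identically.
Its parts of degree two in $X$ and of degree two in $Y$ are
\[
4\det(P_1,P_2)^2\,\Psi_2(0,X,0)\qquad\text{and}\qquad\Bigl(\sum_{ab}s_{ab}(r_a-r_b)^2\Bigr)\Psi_2(0,0,Y).
\]
Both scalar factors are non-zero by genericity. This proves \eqref{eq:flat}.

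Equation~\eqref{eq:flat} says that the second fundamental forms of $R^{w_0}$ at $u_0$ and of $R_{u_0}$ at $w_0$ vanish.
This condition is projectively invariant, and $(u_0,w_0)$ was arbitrary.
So every fibre is locally a hyperplane and, being compact, is a disjoint union of hyperplanes.
Since $n\geq3$, any two hyperplanes of $\RP^{n-1}$ meet. Hence each fibre is a single hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
The constraint $\sca{u,Tw}=0$ is consistent by Lemma~\ref{lem:cube}, applied to $y_a=Th(a)$.

Conversely, let $R$ be consistent.
By Proposition~\ref{prop:fibres}, $u\mapsto R_u$ maps $\RP^{n-1}$ to its dual space.
Since every $R^w$ is a hyperplane, we have $R_u\cap R_{u'}\subset R_{u''}$ for all $u''$ on the line through $u$ and $u'$.
So the map preserves collinearity.

It is injective. Otherwise $R_u$ would be constant along a line, and for $w\notin R_u$ the hyperplane $R^w$ would miss this line.
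It is surjective, because the hyperplane spanned by $w_1,\dots,w_{n-1}$ equals $R_u$ for any $u$ in the non-empty set $\bigcap_iR^{w_i}$.
By the fundamental theorem of real projective geometry the map is projective, which is the claim.
\end{proof}

\subsection{The number of initial conditions}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $I$ be the set of edges of $A$ in $E_N^0$.
It has the stated size, and it forces $A$ by Lemmas~\ref{lem:sweep}, \ref{lem:cube} and~\ref{lem:restriction}.

With $\Phi$ as in \eqref{eq:Phi}, put $\phi_x(\lambda,\mu)\coloneqq\Phi_x(\mu)/\Phi_x(\lambda)$.
For an edge $[p,q]$ of $A$, this function has a pole of order $q_i$ along $\lambda=\alpha_i$ and a pole of order $p_j$ along $\mu=\alpha_{\bar j}$.
We claim that the functions $\phi_e$ with $e\in I$ are linearly independent.

Suppose that a linear relation involves an edge off the coordinate axes.
Among such edges choose $e=[p,p+e_i]$ with $\sum_kp_k$ maximal. It lies in some $ij$-plane, and $p_j\geq1$.
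Consider the Laurent coefficient of $(\lambda-\alpha_i)^{-p_i-1}(\mu-\alpha_{\bar j})^{-p_j}$. It is non-zero for $\phi_e$.
An edge $[p',q']$ contributes to it only if $q_i'\geq p_i+1$ and $p_j'\geq p_j$.
Such an edge is off the axes and has $p'\geq p$, so by maximality it is $e$. This is a contradiction.
Thus only edges on the axes occur.
Those on the $i$-th axis have distinct positive pole orders along $\lambda=\alpha_i$, where the others have no pole. The claim follows.

Now let $S\subset L_1$ have fewer elements than $I$.
Then some $\phi_e$ with $e\in I$ is not in the span of the $\phi_x$ with $x\in S$.
Point evaluations span the dual of a finite-dimensional space of functions.
So there are finitely many real $\lambda_j,\mu_j$, different from all $\alpha_a$, and weights $w_j$, such that $\sum_jw_j\phi_x(\lambda_j,\mu_j)$ vanishes for $x\in S$ but not for $x=e$.
Define
\[
g(v)\coloneqq\bigl(c_j/\Phi_v(\lambda_j)\bigr)_j,\qquad h(z)\coloneqq\bigl(w_j\Phi_z(\mu_j)\bigr)_j,
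\]
with $c_j=1$.
Append three coordinates with $(c_j,w_j)=(1,0)$ and distinct $\lambda_j$, and three with $(c_j,w_j)=(0,1)$ and distinct $\mu_j$.
As in Lemma~\ref{lem:model}, this is a Desargues binet of rank $2$, and the appended coordinates make it regular.
Its lines at $x\in L_1$ have directions $(c_j/\Phi_x(\lambda_j))_j$ and $(w_j\Phi_x(\mu_j))_j$, with scalar product $\sum_jc_jw_j\phi_x(\lambda_j,\mu_j)$.
So it is orthogonal on $S$ but not at $e$.
\end{proof}

\begin{question}
Theorem~\ref{th:converse} covers constraints on the directions of $G(e)$ and $H(e)$.
The non-Euclidean analogues mentioned in \cite[Section~4]{at} also involve the positions of these lines.
Which hypersurfaces in the space of pairs of lines are consistent?
\end{question}

\section{Two questions of Affolter and Techter}\label{sec:questions}

By \cite[Theorem~1.2]{at}, a conjugate net $h$ on the $ij$-faces of $\Z^N$ has a unique extension $\lceil h\rceil$ to a conjugate face-net.
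A conjugate net $g$ on $V_N$ and a conjugate net $h$ on the $ij$-faces therefore give two binets of rank $2$, namely $(g,\lceil h\rceil)$ and, with the two lattices exchanged, $(\lceil g\rceil,h)$.
By \cite[Theorem~4.7]{at}, one is principal if and only if the other is.
Affolter and Techter ask for a direct geometric condition on $(g,h)$ that characterizes this case \cite[Question~4.9]{at}.
They also ask whether the extensions for all pairs $i,j$ form a compatible system, and which of the resulting points are focal points \cite[Question~4.10]{at}.

\subsection{The system of all extensions}

Let $\Gamma$ be the group of maps of $\Z^{2N}$ of the form
\[
x\mapsto t+\sigma x\quad(t\in L_0)\qquad\text{or}\qquad x\mapsto t-\sigma x\quad(t\in L_m),
\]
where $\sigma$ permutes the $2N$ coordinates.

\begin{corollary}\label{cor:symmetry}
Suppose that a principal binet of rank $m$ is the restriction of a regular Desargues binet $b$.
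Then for every $\gamma\in\Gamma$ the restriction of $b\circ\gamma$ to $V_N\cup K_N^m$ is a principal binet.
For $m=2$, these binets include both extensions for every pair of directions $i,j$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:restriction} and Theorem~\ref{th:main}, $b$ is principal.
By \eqref{eq:lines}, this means that $G(x)\perp H(x')$ for all $x\in L_1$ and $x'\in L_{m-1}$ with $x\leq x'$.
This condition and the definition of a regular Desargues binet are invariant under $\Gamma$.
Lemma~\ref{lem:restriction} now gives the first claim.

Let $m=2$ and $\gamma(x)=\eps_i+\eps_j-\sigma x$, where $\sigma$ exchanges every $k$ with $\bar k$.
By \eqref{eq:embedding}, $\gamma$ sends a vertex $v$ to the face $[v,v+e_i+e_j]$, and it sends this face to the vertex $v+e_i+e_j$.
So the vertex-net of $b\circ\gamma$ is the restriction $h^{ij}$ of $h$ to the $ij$-faces, and its face-net extends $g$.
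By uniqueness of the extension, it is $(\lceil g\rceil,h^{ij})$.
\end{proof}

By Theorem~\ref{th:solution} the hypothesis holds for generic principal binets, and for these the corollary answers the second question.
All extensions, and all their iterates, are parts of one principal Desargues binet.
Since $\Gamma$ acts transitively on $L_0\cup L_m$, no point of this system is intrinsically focal: each is a vertex of one of the principal binets.

\begin{remark}
The group $\Gamma$ also gives new transformations of principal binets.
Translation by $\eps_i-\eps_j$ applies a Laplace transformation to both nets.
For $m=N=2$, the Laplace transform of $g$ along its edges in one direction and the Laplace transform of $h$ along its edges in the other direction again form a principal binet.
Permutations that change the pairing of the indices produce principal binets on other sublattices. As for conjugate nets \cite{doliwaquantum}, there are $(2N-1)!!$ pairings.
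\end{remark}

\subsection{A direct criterion}

The answer to the first question does not need an extension to the root lattice.
Let $N\geq3$ and $(i,j)=(1,2)$. Assume only that $(g,\lceil h\rceil)$ and $(\lceil g\rceil,h)$ are conjugate binets in $\R^n$.

A \emph{layer} consists of the vertices and $12$-faces with fixed coordinates $3,\dots,N$.
On each layer, $b=(g,h)$ is a two-dimensional conjugate binet.
For a vertex or face $d$ of a layer, let $\square b(d)$ be the plane spanned by the four incident points of that layer.
The \emph{normal space} $\mathcal N(d)$ is the $(n-2)$-dimensional affine subspace through $b(d)$ orthogonal to $\square b(d)$.

\begin{theorem}\label{th:criterion}
The following are equivalent.
\begin{enumerate}
\item The binet $(g,\lceil h\rceil)$ is principal.
\item Every layer is principal, and $\mathcal N(d)$ and $\mathcal N(d+e_k)$ lie in a common hyperplane for all $d$ and all $k\geq3$.
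\item Every layer is principal, and for every pair of adjacent layers the hyperplane condition in (ii) holds for at least one $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix two adjacent layers, and denote the shift from one to the other by a prime.
Let $v$ be a vertex of a face $f$ in the first layer, and let $c_1,c_2$ be the two edges of $f$ at $v$.
For $s=1,2$, the lines $G(c_s)$ and $G(c_s')$ share a point $X_s$ of $\lceil g\rceil$, and the lines $H(c_s)$ and $H(c_s')$ share a point $Y_s$ of $\lceil h\rceil$.
By Definition~\ref{def:binet}, we have $X_1\neq X_2$ and $Y_1\neq Y_2$, and opposite faces of a 3-cube of $g$ or $h$ lie in different planes. Hence
\[
\square b(f)\cap\square b(f')=X_1\vee X_2,\qquad \square b(v)\cap\square b(v')=Y_1\vee Y_2=H([v,v']).
\]
The directions of $\mathcal N(d)$ and $\mathcal N(d')$ span the orthogonal complement of the line $\square b(d)\cap\square b(d')$.
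So the hyperplane condition at $d$ says that $b(d')-b(d)$ is orthogonal to this line.
For $d=v$ this is orthogonality of $(g,\lceil h\rceil)$ at the edge $[v,v']$.
Thus (i) holds if and only if all layers are principal and the hyperplane condition holds at all vertices.

Suppose that both layers are principal. Apply \eqref{eq:steiner} to
\[
(g_1,\dots,g_4)=(g(v),g(v'),X_1,X_2),\qquad(h_1,\dots,h_4)=(h(f'),h(f),Y_2,Y_1).
\]
The last four terms vanish by orthogonality at $c_1,c_2',c_2,c_1'$, respectively. What remains is
\[
\sca{g(v)-g(v'),Y_2-Y_1}+\sca{X_1-X_2,h(f')-h(f)}=0.
\]
So the hyperplane condition holds at $v$ if and only if it holds at $f$.
The incidence graph of a layer is connected, so the condition holds for all $d$ as soon as it holds for one.
\end{proof}

Conditions (ii) and (iii) are symmetric in $g$ and $h$, which explains the symmetry found in \cite[Theorem~4.7]{at}.
For $n=3$ they ask that corresponding normal lines of adjacent layers be coplanar, as they are for a smooth Ribaucour pair.

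\end{document}
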